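\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\tS}{\widetilde S}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\title{Principal blocks, cyclotomic fields and arbitrary pairs of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Principal blocks, character degrees, fields of values, Hall subgroups}
\subjclass[2020]{20C15, 20C20, 20C33}

\begin{document}

\begin{abstract}
Let $p\neq q$ be primes and let $G$ be a finite group of order divisible by $p$. We prove that the principal $p$-block of $G$ has a nontrivial irreducible character of degree prime to $pq$, as conjectured by Giannelli, Mart\'inez and Vallejo. Except for three pairs $\{p,q\}$, all genuine exceptions, its values can be taken in the $p$th or the $q$th cyclotomic field. We also prove the conjectures of Navarro--Rizo--Schaeffer Fry and Liu--Willems--Xiong--Zhang on trivial intersections of principal blocks.
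\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group of order divisible by a prime $p$. Write $B_p(G)$ for its principal $p$-block and $\xi_p$ for a primitive $p$th root of unity. By work of Navarro and Tiep \cite{NT06,NT08}, $G$ has a nontrivial irreducible character of $p'$-degree with values in $\Q(\xi_p)$. For a pair of primes $\pi=\{p,q\}$, nontrivial characters of $\pi'$-degree were found in \cite{GSV19}, and their fields of values were studied in \cite{GHSV21}.

Giannelli, Mart\'inez and Vallejo \cite[Theorem A]{GMV26} recently brought blocks into this picture. When $2\in\pi$, they found such a character in $B_p(G)$, with values in the cyclotomic field of the odd prime in $\pi$. For two odd primes they conjectured that $B_p(G)$ still has a nontrivial character of $\pi'$-degree, with no condition on its values \cite[Conjecture 3.1]{GMV26}. We prove this, and we determine exactly for which pairs the condition on values can be kept.

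\begin{thmA}
Let $\pi=\{p,q\}$ be any set of two primes, and let $G$ be a finite group of order divisible by $p$. Then $B_p(G)$ contains a nontrivial irreducible character $\chi$ of $\pi'$-degree. Moreover, $\chi$ can be chosen with $\Q(\chi)\subseteq\Q(\xi_p)$ or $\Q(\chi)\subseteq\Q(\xi_q)$, except possibly when $G$ has a composition factor $S$ such that $(S,\pi)$ is one of
\[
({}^2F_4(2)',\{3,5\}),\qquad (J_4,\{23,43\}),\qquad (J_4,\{29,43\}).\tag{E}
\]
\end{thmA}

The simple groups in (E) have no nontrivial $\pi'$-degree character with such values in any block \cite{GHSV21}. So the second assertion holds for all $G$ if and only if $\pi$ is not one of these three pairs. The group $\mathsf A_5$ shows that there is no version for three primes.

One can also ask for $\chi$ to lie in both principal blocks. Our second result is Conjecture A of Navarro, Rizo and Schaeffer Fry \cite{NRS22}.

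\begin{thmB}
Let $p\neq q$ be primes and let $G$ be a finite group. If ${\bf 1}_G$ is the only irreducible character of $\{p,q\}'$-degree lying in both $B_p(G)$ and $B_q(G)$, then some Sylow $p$-subgroup of $G$ commutes elementwise with some Sylow $q$-subgroup.
\end{thmB}

It contains the following earlier conjecture of Liu, Willems, Xiong and Zhang \cite{LWXZ20}, for which we also give a short direct proof.

\begin{corC}
Let $p\neq q$ be primes. If $\Irr(B_p(G))\cap\Irr(B_q(G))=\{{\bf 1}_G\}$, then $G$ has a nilpotent Hall $\{p,q\}$-subgroup.
\end{corC}

Both conjectures had been reduced to almost simple groups, and proved when one prime is $2$, in \cite{LWXZ20,NRS22}. Bartelt \cite{Bar25} settled the case of alternating socle, and the simple groups of types $A$, ${}^2A$, $B$ and $C$. Two obstacles remained. One was the simple groups of types $D$ and ${}^2D$, which also blocked the conjecture of \cite{GMV26}. We remove it with a construction that treats all classical types at once. The other was that a character of the socle can have different extensions in the two principal blocks. We avoid comparing extensions by means of a congruence valid in every finite group (Lemma \ref{cong}).

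Section \ref{s1} reduces Theorem A to simple groups, and Section \ref{s2} completes its proof. Theorem B and Corollary C are proved in Section \ref{s3}, and Section \ref{s4} collects some remarks. All three results depend on the Classification of Finite Simple Groups.

\section{A reduction theorem}\label{s1}

Throughout, $\pi=\{p,q\}$. Call $\chi\in\Irr(G)$ \emph{admissible} if it is nontrivial, lies in $B_p(G)$ and has $\pi'$-degree. Say that $\chi$ has \emph{small field} if $\Q(\chi)$ is contained in $\Q(\xi_p)$ or in $\Q(\xi_q)$.

We use the basic block theory of \cite{Nav98} freely. In particular, principal blocks are stable under Galois conjugation, under inflation, and under taking constituents of restrictions to normal subgroups. If a Sylow $p$-subgroup of $G$ is abelian, then all characters of $B_p(G)$ have $p'$-degree \cite{KM13}. We also need the following.

\begin{lem}\label{AD}
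Let $M\triangleleft G$ contain a Sylow $p$-subgroup $P$ of $G$, and let $E=M\C_G(P)$, a normal subgroup of $G$.
\begin{enumerate}
\item Restriction is a bijection $\Irr(B_p(E))\to\Irr(B_p(M))$. It preserves fields of values.
\item Every irreducible character of $G$ lying over a character of $B_p(E)$ belongs to $B_p(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bijection is the Alperin--Dade theorem \cite{Alp76,Dad77}, and it commutes with Galois conjugation. Part (2) is \cite[Lemma 1.3]{GMV26}.
\end{proof}

The next proof adapts that of \cite[Theorem 1.4]{GMV26} to odd primes.

\begin{thm}\label{red}
Let $p,q$ be odd and let $p$ divide $|G|$. If every non-abelian composition factor of $G$ of order divisible by $p$ has an admissible character, then so does $G$. The same holds for admissible characters with small field.
\end{thm}

\begin{proof}
Passing to a quotient, we may assume that all proper quotients of $G$ are $p'$-groups. Let $M$ be a minimal normal subgroup, and let $P$ and $E$ be as in Lemma \ref{AD}. Then $\Irr(G/E)$ consists of $p'$-degree characters of $B_p(G)$.

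If $q$ divides $|G/E|$, then $G/E$ has a nontrivial character of $q'$-degree with values in $\Q(\xi_q)$ \cite{NT06}. If $|G/E|$ is even and prime to $q$, then $G/E$ has a nontrivial rational irreducible character \cite{NT08}. We are done in both cases. So assume that $G/E$ is a $\pi'$-group of odd order. In particular it is solvable.

The group $M$ has an admissible character $\theta$, with small field under the second hypothesis. Indeed, if $M$ is abelian we take a linear character of order $p$. Otherwise we take the product of a suitable character of one simple factor with the trivial characters of the others. Let $\psi\in\Irr(B_p(E))$ extend $\theta$. Every irreducible character of $G$ over $\psi$ is admissible, which proves the first assertion.

Now let $\Q(\psi)\subseteq K$, where $K$ is $\Q(\xi_p)$ or $\Q(\xi_q)$. We need a $K$-valued irreducible character of $G$ over $\psi$. Going up a composition series of $G/E$, we may assume that $|G:E|=m$ is an odd prime outside $\pi$. If $\psi$ is not invariant, take $\psi^G$. Otherwise its extensions are $\hat\psi\lambda^i$ for $i\in\Z/m$, where $\lambda$ generates $\Irr(G/E)$. They are permuted by the abelian group $\operatorname{Gal}(\Q^{\rm ab}/K)$. Some element of this group inverts $\xi_m$, and so acts as $i\mapsto c-i$. It fixes exactly one extension, which is therefore fixed by the whole group.
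\end{proof}

\section{Simple non-abelian groups}\label{s2}

In this section $S$ is simple and $p,q$ are odd prime divisors of $|S|$.

\subsection{Classical groups}\label{ss:cl}
Let $S$ have type $A_{n-1}$, ${}^2A_{n-1}$, $B_n$ or $C_n$ with $n\ge2$, or type $D_n$ or ${}^2D_n$ with $n\ge4$. Suppose it is defined over $\mathbb F_r$ with $r$ prime to $pq$. Its unipotent characters are rational \cite{Lus02}, and they are labelled by partitions or symbols. We set up one notation for both.

In the linear case ($\epsilon=1$) and the unitary case ($\epsilon=-1$), put $\Gamma=\Z$, $f(h)=(\epsilon r)^h-1$ and $\nu=n$. In the other cases put $\Gamma=\Z\times\Z/2$ and $f(h,i)=(-1)^ir^h-1$, and let $\nu=(n,1)$ in type ${}^2D_n$ and $\nu=(n,0)$ otherwise. The \emph{length} $l(\gamma)$ of $\gamma\in\Gamma$ is its integer coordinate. Let $V$ be the set of elements of negative length, together with $(0,1)$ in types $D_n$ and ${}^2D_n$.

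Extend a $\beta$-set, or the two rows of a symbol, by all negative integers. After a shift, the label becomes a set $\Lambda\subset\Gamma$ with $|\Lambda\setminus V|=|V\setminus\Lambda|+1$. It is unique up to interchanging the two rows. The trivial character has label $\Lambda_0=V\cup\{\nu\}$.

A \emph{hook of type} $\gamma$, where $l(\gamma)>0$, is a pair $\delta\in\Lambda$, $\delta-\gamma\notin\Lambda$. Removing it replaces $\delta$ by $\delta-\gamma$. This notion covers both the usual hooks and the cohooks. Removing a hook and then adding one of the same type gives a label for the same group. By the hook formula \cite[\S\S4.3--4.4]{GM20}, up to sign and powers of $2$ and $r$,
\begin{equation}\label{hook}
\chi_\Lambda(1)=\prod_{\text{hooks of }\Lambda_0}f(\gamma)\Big/\prod_{\text{hooks of }\Lambda}f(\gamma),
\end{equation}
where $\gamma$ denotes the type of the hook.

Let $w_\gamma(\Lambda)$ be the number of hooks of $\Lambda$ whose type is a multiple of $\gamma$. On the abacus whose runners are the cosets of $\langle\gamma\rangle$, one sees that removing a hook of type $j\gamma$ lowers $w_\gamma$ by $j$.

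The map $\gamma\mapsto f(\gamma)+1$ is a homomorphism $\Gamma\to\mathbb F_p^\times$. As $p$ is odd, its kernel is generated by one element $t$ of positive length, and $f(jt)_p=f(t)_p\,j_p$. Put $w=w_t(\Lambda_0)$. This is the largest $j$ with $\nu-jt\notin V$, and $w\ge1$ because $p$ divides $|S|$. Define $t'$ and $w'$ in the same way for $q$. Unipotent characters whose labels have the same $t$-core lie in the same $p$-block \cite{FS82,FS89,CE94}.

\begin{lem}\label{deg}
If $w_{p^kt}(\Lambda)\ge\lfloor w/p^k\rfloor$ for all $k\ge0$, then $\chi_\Lambda$ has $p'$-degree.
\end{lem}

\begin{proof}
Let $f(t)_p=p^c$. The exponent of $p$ in the denominator of \eqref{hook} is $c\,w_t(\Lambda)+\sum_{k\ge1}w_{p^kt}(\Lambda)$. The exponent in the numerator is the same expression for $\Lambda_0$, and $w_{p^kt}(\Lambda_0)=\lfloor w/p^k\rfloor$. So the exponent of $p$ in the integer $\chi_\Lambda(1)$ is at most $0$.
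\end{proof}

For types $A$, ${}^2A$, $B$ and $C$, a character as in the next result was found by Bartelt \cite[Theorem A]{Bar25}. Our labels are modelled on the partitions used for alternating groups in \cite{GHSV21,GMV26}.

\begin{prop}\label{classical}
$S$ has a nontrivial unipotent character of $\pi'$-degree lying in both $B_p(S)$ and $B_q(S)$.
\end{prop}

\begin{proof}
Let $ap^K$ be the leading term of the $p$-adic expansion of $w$, and put $u=ap^Kt$. Define $v$ in the same way for $q$. Suppose that removing a hook of type $u$ from $\Lambda$ leaves $V\cup\{\nu-u\}$, up to interchanging rows. Then $\Lambda$ and $\Lambda_0$ have the same $t$-core, and the same $w_{p^kt}$ for $k\le K$. Hence $\chi_\Lambda$ lies in $B_p(S)$, and it has $p'$-degree by Lemma \ref{deg}. So we look for $\Lambda$ having this property for both $u$ and $v$.

We have $\nu-u\notin V$ and $\nu-2u\in V$. Thus $2l(u)\ge n$, with equality only in type ${}^2D_n$. In particular $l(u)\ge2$. The same holds for $v$. There are three cases.

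\smallskip\noindent$\bullet$ Suppose $u\ne v$ and $l(u)+l(v)>n$. Take
\[
\Lambda=\bigl(V\cup\{\nu-u,\ \nu-v\}\bigr)\setminus\{\nu-u-v\}.
\]
Moving $\nu-v$ to $\nu-u-v$ removes a hook of type $u$ and leaves $V\cup\{\nu-u\}$. The situation is symmetric in $u$ and $v$.

\smallskip\noindent$\bullet$ Suppose $u=v$. Choose $\gamma\ne\nu-u$ among $(0,0)$ and $(1,0)$, or among $0$ and $1$ if $\Gamma=\Z$. Take
\[
\Lambda=\bigl(V\cup\{\nu-u,\ \gamma\}\bigr)\setminus\{\gamma-u\}.
\]
Moving $\gamma$ to $\gamma-u$ is the required removal.

\smallskip\noindent$\bullet$ Otherwise $S$ has type ${}^2D_n$, $l(u)=n/2$ and $v=u+(0,1)$. Use the previous formula with $\gamma=(0,0)$. The condition for $u$ holds as before. Moving $(0,1)$ to $-u$ removes a hook of type $v$, and interchanging the rows of the result gives $V\cup\{\nu-v\}$.

\smallskip
In each case $\Lambda$ omits an element of negative length, so $\chi_\Lambda$ is nontrivial.
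\end{proof}

\subsection{The remaining groups of Lie type}
The Tits group is treated with the sporadic groups. We regard $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\mathsf A_6$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$. We write $\Phi_k$ for the $k$th cyclotomic polynomial.

\begin{prop}\label{lie}
If $S$ is of Lie type, then $S$ has an admissible character with small field.
\end{prop}

\begin{proof}
Let $\ell$ be the defining characteristic, and suppose first that $\ell\notin\pi$. Proposition \ref{classical} covers the classical types. For exceptional types, \cite[Lemma 3.6]{NRS22} gives a nontrivial rational unipotent character of $\pi'$-degree in both principal blocks, unless $S$ has an exceptional Schur multiplier.

For ${}^2B_2(8)$, $G_2(3)$, $G_2(4)$ and $F_4(2)$, the Steinberg character lies in $B_p(S)$ \cite{His10}. So it does for ${}^2E_6(2)$ with $p\neq11$, since the order of $2$ modulo $p$ is then a regular number \cite[Theorem A]{Eng00}. The principal $11$-block of ${}^2E_6(2)$ has defect one. It consists of five rational unipotent characters and two exceptional characters with values in $\Q(\xi_{11})$. For $x$ of order $11$, the sum of $\chi(x)\chi(1)$ over this block is $0$. So some nontrivial member has $q'$-degree.

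Now let $\pi=\{\ell,m\}$. Every character of $\ell'$-degree lies in $B_\ell(S)$ \cite[Theorem 6.18]{CE04}. It therefore suffices to find a nontrivial character of $\pi'$-degree in $B_m(S)$ with values in $\Q(\xi_m)$.

Write $S=G/\mathbf Z(G)$ with $G=\bG^F$ simply connected, and let $G\le\widetilde G$ come from a regular embedding. In the dual group $G^*$, choose $s\in[G^*,G^*]$ of order $m$ and central in a Sylow $m$-subgroup. The semisimple characters in the Lusztig series $\mathcal E(G,s)$ form one $\widetilde G$-orbit $X$. Its size divides the order of the component group of $\C_{\bG^*}(s)$, so it is a power of $m$. Its members are nontrivial and have degree $|G^*:\C_{G^*}(s)|_{\ell'}$. They are trivial on $\mathbf Z(G)$ and lie in $B_m(S)$; see \cite{His90} and the proof of \cite[Lemma 3.5]{NRS22}.

Every Galois automorphism $\sigma$ fixing $\xi_m$ permutes $X$ and commutes with the action of $\widetilde G$. We claim that it acts trivially. We may assume $|X|>1$, so that $F$ is a Frobenius map. Let $\xi_\ell^\sigma=\xi_\ell^k$, and let $\varphi^G$ be a Gelfand--Graev character, where $\varphi$ is a regular linear character of a maximal unipotent subgroup. Evaluate the sum of the positive coroots at $k\in\mathbb F_\ell^\times$. This gives an element of $G$ which scales every simple root subgroup by $k^2$, and so conjugates $\varphi^{k^2}$ to $\varphi$. Hence $\sigma^2$ fixes $\varphi^G$.

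Exactly one member of $X$ has its Alvis--Curtis dual occurring in $\varphi^G$ \cite[Chapter 14]{DM91}. So $\sigma^2$ fixes that member, and hence all of $X$. As $|X|$ is odd, $\sigma$ has a fixed point on $X$, and so fixes all of $X$.
\end{proof}

\subsection{Sporadic groups}
A parity argument disposes of most pairs of primes.

\begin{lem}\label{parity}
Suppose that $S$ has abelian Sylow $p$-subgroups and that $[\Q(\chi):\Q]\le2$ for all $\chi\in\Irr(S)$. Then $S$ has an admissible character with small field in each of the following cases.
\begin{enumerate}
\item[(a)] There is a $q$-element $y$ at which all irreducible characters of degree divisible by $q$ vanish. This holds if $q^2\nmid|S|$.
\item[(b)] $S$ has abelian Sylow $q$-subgroups and no element of order $pq$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ have order $p$. By block orthogonality, $\Psi=\sum_{\chi\in\Irr(B_p(S))}\chi(x^{-1})\chi$ vanishes on $p$-regular elements. In case (a), put $X=\Irr(B_p(S))$. In case (b), let $y$ have order $q$ and put $X=\Irr(B_p(S))\cap\Irr(B_q(S))$. Here $\Psi$ vanishes on all $q$-singular elements, so its $B_q(S)$-component does too, by Brauer's second main theorem. In both cases
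\[
\sum_{\chi\in X}\chi(x^{-1})\chi(y)=0,
\]
and every nonzero term comes from a character of $\pi'$-degree.

If $\chi$ does not have small field, then $\Q(\chi)$ is quadratic and is not contained in any $\Q(\xi_{p^k})$ or $\Q(\xi_{q^k})$. Then $\chi(x^{-1})$ and $\chi(y)$ are integers, and $\chi$ and its Galois conjugate together contribute an even integer. The trivial character contributes $1$. So some nontrivial character with small field contributes a nonzero term.
\end{proof}

\begin{prop}\label{spor}
Let $S$ be a sporadic group or the Tits group. Then $S$ has an admissible character. It can be chosen with small field unless $(S,\pi)$ is in {\rm(E)}.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup. By \cite{GSV19}, $S$ has a nontrivial character of $\pi'$-degree. By \cite{GHSV21}, it has one with small field unless $(S,\pi)$ is in (E). If $\C_S(P)\le P$, then $B_p(S)$ is the only block of maximal defect, and we are done. This covers (E).

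By \cite{Atl}, the pairs with $\C_S(P)\not\le P$ are those in Table 1, together with the Baby Monster $B$ for $p\in\{7,11,13,17,19,23\}$. Each number in the table is the degree of a character in $B_p(S)$. That character has values in $\Q(\xi_p)$, except that the starred entries for $Ru$ and $Ly$ have fields $\Q(\sqrt{29})$ and $\Q(\sqrt{37})$.

These are statements about the character tables in \cite{Atl}. A character $\chi$ of $p'$-degree lies in $B_p(S)$ if and only if $\chi(g)\equiv\chi(1)$ modulo a prime above $p$ for all $p$-regular $g\in\C_S(P)$. For $|P|=p$ the blocks are also listed in \cite{HL89}.

For $J_1$, $J_3$, $J_4$, $O'N$, $Ru$ and $Ly$, the degrees listed for each $p$ have no common odd prime divisor. The starred entries are needed only for $q=29$ and $q=37$ respectively. This settles these six groups.

For the other pairs, $P$ is abelian and all character fields have degree at most $2$. So Lemma \ref{parity}(a) applies if $q^2\nmid|S|$. Lemma \ref{parity}(b) applies when $(S,q)$ is $(Co_1,7)$, $(B,7)$ or $(M,11)$.

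The group $B$ has rational elements of orders $25$ and $27$ that generate their own centralizers. A character of degree divisible by $5$ has value in $5\Z$ at the first, so it vanishes there by column orthogonality. The $27$ characters of $3'$-degree of $B$ (see \cite{Atl,Wil98}) take nonzero integer values at the second, so all other characters vanish there. Thus Lemma \ref{parity}(a) applies to $B$ for $q=3,5$.

In every remaining case $q\in\{3,5,7,13\}$, and the table lists a degree prime to $q$.
\end{proof}

{\small
\begin{longtable}{l|p{12.6cm}}
\caption{Degrees of some characters in $B_p(S)$. The prime $p$ is in bold.}\\
\hline
$M_{12}$ & {\bf5}: 176\\
$M_{23},M_{24}$ & {\bf5}: 2024;\quad {\bf7}: 2024\\
$HS$ & {\bf3}: 22\\
$McL$ & {\bf7}: 3520, 8019\\
$Suz$ & {\bf7}: 146432\\
$Co_3$ & {\bf7}: 253;\quad {\bf11}: 896\\
$Co_2$ & {\bf7}: 12650, 245916\\
$Co_1$ & {\bf11}: 83720000, 292953024;\quad {\bf13}: 191102976, 504627200\\
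$HN$ & {\bf7}: 1625184, 3200000;\quad {\bf11}: 760, 2985984\\
$Th$ & {\bf13}: 248\\
$Fi_{22}$ & {\bf7}: 78, 114400;\quad {\bf11}: 582400, 1791153\\
$Fi_{23}$ & {\bf5}: 5083;\quad {\bf7}: 166559744;\quad {\bf11}: 782;\quad {\bf13}: 752675, 812889\\
$Fi_{24}'$ & {\bf5}: 4864431, 32715683;\quad {\bf11}: 38641860608;\quad {\bf13}: 249458\\
$M$ & {\bf17}: $2^{2}\,5^{7}\,13^{2}\,19\cdot31\cdot41\cdot47\cdot59\cdot71$,\quad $2^{42}\,7^{4}\,11\cdot23\cdot31\cdot41\cdot47\cdot59$\\
 & {\bf19}: $2^{42}\,5^{7}\,11\cdot23\cdot41\cdot59\cdot71$,\quad $2^{42}\,7^{4}\,11\cdot23\cdot31\cdot41\cdot47\cdot59$\\
 & {\bf23}: $2^{3}\,5^{8}\,7\cdot13^{3}\,17\cdot19\cdot29\cdot41\cdot59\cdot71$,\quad $2^{18}\,3\cdot5^{2}\,7^{5}\,11\cdot29\cdot31\cdot47\cdot59\cdot71$,\\
 & \phantom{{\bf23}:} $3^{19}\,11^{2}\,13^{3}\,19\cdot29\cdot31\cdot41\cdot47\cdot59$\\
 & {\bf29}: $2^{2}\,31\cdot41\cdot59\cdot71$\\
 & {\bf31}: $3^{3}\,7\cdot11\cdot17\cdot23\cdot29\cdot41\cdot47\cdot59\cdot71$,\quad $2^{42}\,5^{7}\,11\cdot23\cdot41\cdot59\cdot71$\\
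 & {\bf47}: $2^{2}\,7\cdot11\cdot23\cdot29\cdot31\cdot41\cdot71$,\quad $2^{18}\,3^{19}\,13^{3}\,29\cdot31\cdot41\cdot59\cdot71$\\
\hline
$J_1$ & {\bf3}: 76, 77;\quad {\bf5}: 76, 77\\
$J_3$ & {\bf5}: 323, 324\\
$J_4$ & {\bf3}: 889111, 1903741279, 2692972480, 2727495848\\
 & {\bf5}: 393877506, 394765284, 1182518964, 1183406741\\
 & {\bf7}: 887778, 889111, 1776888\\
$O'N$ & {\bf5}: 10944, 85064\\
$Ru$ & {\bf7}: 118784, $110592^*$;\quad {\bf13}: 3654, 102400\\
$Ly$ & {\bf7}: 18395586, 38734375, $21312500^*$;\quad {\bf11}: 48174, 3028266, 3073960, 4997664\\
\hline
\end{longtable}}

\subsection{The first main result}

\begin{proof}[Proof of Theorem A]
If $2\in\pi$, this is \cite[Theorem A]{GMV26}. Otherwise, by Theorem \ref{red}, we may assume that $G=S$ is non-abelian simple. If $q\nmid|S|$, then \cite[Corollary B]{GMV26} gives a nontrivial $p'$-degree character in $B_p(S)$ with values in $\Q(\xi_p)$. For $\mathsf A_n$ with $n\geq5$ and any pair of primes, an admissible character with small field is given by \cite[Theorem 2.6]{GMV26}. Propositions \ref{lie} and \ref{spor} cover the remaining groups.
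\end{proof}

\section{Intersections of principal blocks}\label{s3}

Write $I(G)=\Irr(B_p(G))\cap\Irr(B_q(G))$.

\begin{lem}\label{cong}
Let $G$ be a finite group and $x\in G$ a $p$-element. Then the integer $\sum_{\chi\in I(G)}\chi(x)\chi(1)$ is divisible by $|G:\C_G(x)|_q$. In particular, if $q$ divides $|G:\C_G(x)|$, then some nontrivial $\chi\in I(G)$ has $q'$-degree and satisfies $\chi(x)\ne0$.
\end{lem}

\begin{proof}
The sum is an integer because $I(G)$ is Galois stable. Put $C=\C_G(x)$. By Brauer's second and third main theorems, for $\chi\in\Irr(G)$ we have
\[
\sum_{\psi\in\Irr(B_p(C))}[\chi_C,\psi]\,\psi(x)=
\begin{cases}\chi(x)&\text{if }\chi\in\Irr(B_p(G)),\\0&\text{otherwise.}\end{cases}
\]
Multiply by $\chi(1)$ and sum over $\Irr(B_q(G))$. Let $b=\sum_g b_gg$ be the block idempotent of $B_q(G)$. Since $b$ is central, we obtain
\[
\sum_{\chi\in I(G)}\chi(x)\chi(1)=\sum_{\psi\in\Irr(B_p(C))}\psi(x)\,\psi^G(b)
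=|G:C|\sum_{\psi\in\Irr(B_p(C))}\psi(x)\sum_{g\in C}b_g\psi(g).
\]
The $b_g$ are $q$-integral, which gives the divisibility. The last assertion follows because ${\bf 1}_G$ contributes $1$.
\end{proof}

\begin{proof}[Proof of Corollary C]
By Lemma \ref{cong}, the class sizes of $p$-elements are prime to $q$, and those of $q$-elements are prime to $p$. By \cite[Theorem B]{BFM16}, this is equivalent to the existence of a nilpotent Hall $\{p,q\}$-subgroup.
\end{proof}

\subsection{Test elements}
Until the proof of Theorem B, assume that $p,q$ are odd divisors of $|S|$, where $S$ is simple of Lie type in characteristic outside $\pi$. Let $P$ and $Q$ be Sylow $p$- and $q$-subgroups of $S$, and let $S\le A\le\operatorname{Aut}(S)$ satisfy
\begin{equation}\label{hyp}
A=S\C_A(P)=S\C_A(Q).
\end{equation}
By a theorem of Gross \cite{Gro82}, the normal subgroup $S\C_{\operatorname{Aut}(S)}(P)/S$ of $\operatorname{Out}(S)$ is a $p'$-group, and similarly for $q$. So $A/S$ lies in a normal $\pi'$-subgroup of $\operatorname{Out}(S)$.

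Let $\tS=\bG^F$ be the adjoint group with socle $S$. Call a $q$-element $y\in\tS$ a \emph{test element} if every unipotent character $\theta$ of $B_q(\tS)$ with $\theta(y)\ne0$ has $q'$-degree. Unipotent characters restrict irreducibly to $S$. So if $Q$ is abelian, every $q$-element is a test element.

The formula for character values at semisimple elements \cite[Chapter 12]{DM91} gives the following, for $\theta$ unipotent:
\begin{equation}\label{tor}
\theta(y)\ne0\ \Longrightarrow\ [\theta,R_{\bT}^{\bG}(1)]\ne0\ \text{ for some $F$-stable maximal torus }\bT\ni y.
\end{equation}

\begin{lem}\label{test}
If some test element has class size in $\tS$ divisible by $p$, then $I(A)$ contains a nontrivial character of $\pi'$-degree.
\end{lem}

\begin{proof}
Let $y$ be such an element, and let $N/S$ be the Hall $\pi$-subgroup of the abelian group $\tS/S$. It is a normal $\pi$-subgroup of $\operatorname{Out}(S)$, so it commutes with $A/S$. Thus $A$ and $N$ are normal in $AN$, and $AN/N$ is a $\pi'$-group.

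The class size of $y$ in $N$, and hence in $AN$, is divisible by $p$. Lemma \ref{cong}, with the primes exchanged, gives a nontrivial $\chi\in I(AN)$ of $p'$-degree with $\chi(y)\ne0$. Choose a constituent $\eta\in I(N)$ of $\chi_N$ with $\eta(y)\ne0$.

Choose $\theta\in\Irr(B_p(\tS))$ and $\theta'\in\Irr(B_q(\tS))$ over $\eta$. Then $\theta'=\theta\mu$ for a linear character $\mu$ of $\pi'$-order. By the Brou\'e--Michel theorem \cite[Theorem 9.12]{CE04}, $\theta$ and $\theta'$ lie in the Lusztig series of a $p$-element $s$ and a $q$-element $s'$. Also $s'$ is conjugate to $sz$, where $z$ is the central $\pi'$-element corresponding to $\mu$. Hence $s=s'=z=1$. So $\theta=\theta'$ is unipotent and $\theta_N=\eta$.

As $y$ is a test element, $\eta$ has $q'$-degree, and therefore so does $\chi$. The constituents of $\chi_A$ then lie in $I(A)$ and have $\pi'$-degree. If they were trivial, then $\theta$ would be trivial on $S$, and hence trivial. Then $\chi$ would be trivial on both $A$ and $N$, which is false.
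\end{proof}

The elements used next are analogues of the permutations of $q$-adic cycle type in \cite{MNO00}.

\begin{prop}\label{Acl}
If $S$ is classical and $P$ or $Q$ is non-abelian, then $I(A)$ contains a nontrivial character of $\pi'$-degree.
\end{prop}

\begin{proof}
We use the notation of \S\ref{ss:cl}. We work in the general linear, general unitary, symplectic or special orthogonal group $H$ associated with $S$. Passing from a $q$-element of $H$ to its image in $\tS$ changes neither the values of unipotent characters nor the $p$-part of the class size.

If $w<p$, then $P$ is abelian, and similarly for $q$. So we can name the primes so that
\[
l(t')>l(t),\qquad\text{or}\qquad l(t')=l(t)\ \text{ and }\ w'\ge q.
\]
Let $w'=\sum_k a_kq^k$ be the $q$-adic expansion. The group $H$ contains a product of cyclic tori, $a_k$ of them of order $|f(q^kt')|$ for each $k$. Let $y$ have as its component in each of these a generator of the Sylow $q$-subgroup, the same one for equal $k$. Eigenvalues belonging to different $k$ have different orders. So $\C_H(y)$ is the Levi subgroup
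\[
\C_H(y)=H'\times\prod_kH_k
\]
(see \cite{FS82,FS89}). Here $H_k$ is a general linear or unitary group of degree $a_k$, whose order is $\prod_{i\le a_k}|f(iq^kt')|$ times a power of $r$. The factor $H'$ is classical, with parameter $\nu-w't'$ in place of $\nu$.

We first show that $y$ is a test element. Let $\chi_\Lambda(y)\ne0$, and take $\bT$ as in \eqref{tor}. The part of $\bT$ in $H_k$ has cycles whose types are multiples of $q^kt'$ and add up to $a_kq^kt'$. By the Murnaghan--Nakayama rule and Asai's formula for Lusztig restriction (see \cite[\S4.6]{GM20} and \cite{LM16}), hooks of these types can be removed successively from $\Lambda$, in any prescribed order. Removing those with index at least $k$ first gives
\[
w_{q^kt'}(\Lambda)\ge\sum_{i\ge k}a_iq^{i-k}=\lfloor w'/q^k\rfloor .
\]
So $\chi_\Lambda$ has $q'$-degree by Lemma \ref{deg}.

By Lemma \ref{test}, it remains to show that $p$ divides $|H:\C_H(y)|$. Suppose not, and let $d$ be the order of $r$ modulo $p$. Then $\Phi_d$ has the same multiplicity $w$ in the order polynomials of $H$ and $\C_H(y)$. Its multiplicity for $H'$ is at most $(n-w'l(t'))/l(t)$. Its multiplicity for $\prod_k H_k$ is the number $\rho$ of pairs $(k,i)$ with $1\le i\le a_k$ and $iq^kt'\in\langle t\rangle$. Finally $w\ge n/l(t)-1$, with strict inequality if $\Gamma=\Z$. Therefore
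\begin{equation}\label{ineq}
w'\,l(t')\le(\rho+1)\,l(t),\qquad\text{with strict inequality if }\Gamma=\Z.
\end{equation}

If $w'\ge q$, then $\rho\le\sum_k a_k\le w'-2$, contradicting \eqref{ineq}. So $w'<q$ and $l(t')>l(t)$. Now \eqref{ineq} forces $\rho=w'$, whence $t'=jt$ with $j\ge2$. Using \eqref{ineq} again gives $j=2$ and $\Gamma=\Z\times\Z/2$. But then $\Gamma/\langle t'\rangle$ is not cyclic, although it embeds in $\mathbb F_q^\times$.
\end{proof}

\begin{prop}\label{Aex}
If $S$ is of exceptional type and $P$ or $Q$ is non-abelian, then $I(A)$ contains a nontrivial character of $\pi'$-degree.
\end{prop}

\begin{proof}
Among the Suzuki and Ree groups only ${}^2F_4(r)$ occurs, with, say, $p=3$ and $Q$ abelian. Its elements of order $3$ have centralizer $\mathrm{SU}_3(r)$ \cite{Mal91}, so $\C_S(P)\le P$. Then Lemma \ref{test} applies to any element of order $q$.

Now let $S$ be defined by a Frobenius map over $\mathbb F_r$. Let $d$ and $e$ be the orders of $r$ modulo $p$ and $q$. We use the Sylow theory of tori from \cite{BMM93}. If $\Phi_{dp}$ does not divide the order polynomial of $\tS$, then $P$ lies in a torus. So we may assume that it does, and that $p<q$ if $\Phi_{eq}$ does too.

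Then $p\le7$, and either $d\le2$, or $S=E_8(r)$, $p=5$ and $d=4$. The centralizer $\bT_d$ of a Sylow $d$-torus is a maximal torus. Its order polynomial involves only $\Phi_1$ and $\Phi_2$, except that it is $\Phi_4^4$ if $d=4$, and has a factor $\Phi_3$ or $\Phi_6$ in type ${}^3D_4$.

Suppose a $q$-element $y$ has class size prime to $p$. The component group of $\C_{\bG}(y)$ is a $q$-group, so $\C^\circ_{\bG}(y)$ contains a Sylow $d$-torus. Hence
\begin{equation}\label{inT}
y\text{ is conjugate to an element of }\bT_d^F.
\end{equation}

\smallskip\noindent$\bullet$ \emph{Suppose $\Phi_{eq}$ does not divide the order polynomial.} Then $Q$ is abelian and $q\ge5$ is good for $\bG$. The connected centralizer of a nontrivial $q$-element is a proper $e$-split Levi subgroup \cite[Chapter 13]{CE04}. By Lemma \ref{test}, we only need a $q$-element whose class size is divisible by $p$. If $q\nmid|\bT_d^F|$, any nontrivial one works, by \eqref{inT}. Three possibilities remain.

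If $e=1$, let $\mathbf M$ be the maximal split Levi subgroup obtained by deleting the branch node of the Dynkin diagram, or a node on the multiple bond. If $e=2$, take the Ennola dual construction. A nontrivial $q$-element of $\mathbf Z(\mathbf M)^F$ has connected centralizer $\mathbf M$. The order formulas show that $\Phi_{dp}$ divides the index of $\mathbf M^F$, and $p$ divides $\Phi_{dp}(r)$.

If $e=d=4$ in $E_8$, then $\Phi_{20}$ divides the index of every proper $4$-split Levi subgroup. So any nontrivial $q$-element works.

If $e\in\{3,6\}$ in ${}^3D_4$, then $p=3$, and a Sylow $e$-torus is a maximal torus with $q+1\ge8$ subgroups of order $q$. The pairs of opposite roots fall into four $F$-orbits, each of which vanishes on at most one of these subgroups. So there is a regular element of order $q$. Its class size is divisible by $r^2-1$, and hence by $3$.

\smallskip\noindent$\bullet$ \emph{Suppose $\Phi_{eq}$ divides the order polynomial, and $(S,q)\ne(E_8(r),5)$.} Then $\bG$ has type $E$, the prime $q\in\{5,7\}$ is good, and $r\equiv\epsilon\pmod q$ with $\epsilon=\pm1$. Moreover $\Phi_{eq}$ divides the order polynomial exactly once. A subsystem subgroup of type $A_q$, twisted if $\epsilon=-1$, contains an element $y$ of order $q\,(r-\epsilon)_q$.

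If the order polynomial of an $F$-stable torus is prime to $\Phi_{eq}$, then its $F$-fixed $q$-elements have order dividing $r-\epsilon$. So every $F$-stable maximal torus containing $y$ contains a Sylow $eq$-torus. By \eqref{inT}, the class size of $y$ is divisible by $p$.

Let $\theta\in\Irr(B_q(\tS))$ be unipotent with $\theta(y)\ne0$. By \eqref{tor}, $\theta$ is not $eq$-cuspidal. So $\Phi_{eq}$ does not divide its degree polynomial \cite[Proposition 2.9]{BMM93}. As $q$ is odd and good, $\theta$ lies in the principal $e$-Harish-Chandra series \cite{CE94}. So $\Phi_e$ does not divide its degree polynomial either \cite[Theorem 5.24]{BMM93}. Thus $q\nmid\theta(1)$, and Lemma \ref{test} applies.

\smallskip\noindent$\bullet$ \emph{Suppose $S=E_8(r)$ and $\pi=\{3,5\}$.} Both $d$ and $e$ are regular, so the Steinberg character $\mathrm{St}$ lies in $I(S)$ \cite[Theorem A]{Eng00}. Write $A=S\langle\sigma\rangle$, where $\sigma$ is a field automorphism with fixed field $\mathbb F_{r_0}$. Consider the alternating sum of the permutation characters of $A$ on the classes of parabolic subgroups of $S$. It is a rational extension $\chi$ of $\mathrm{St}$, and $\chi(\sigma)=r_0^{120}$.

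Let $\chi_p$ be the extension of $\mathrm{St}$ in $B_p(A)$, which is rational by Lemma \ref{AD}. Then $\chi_p(\sigma)=\pm r_0^{120}$. By \eqref{hyp}, some $g\sigma$ with $g\in S$ centralizes $P$. By Lang's theorem $\bG^{g\sigma}\cong E_8(r_0)$, so $\sigma$ also centralizes a Sylow $p$-subgroup of $S$. Hence $\chi_p(\sigma)\equiv r^{120}\pmod p$. Since $r^{120}\equiv r_0^{120}\equiv1\pmod{15}$, the sign is $+$, and $\chi_p=\chi$. The same argument applies to $q$, so $\chi\in I(A)$.
\end{proof}

\subsection{The second main result}

\begin{proof}[Proof of Theorem B]
The case $2\in\pi$ is \cite[Theorem D(b)]{NRS22}, completed by \cite[Corollary B]{Bar25}. Let $p,q$ be odd. By \cite[Theorem 2.7]{NRS22}, it suffices to treat almost simple groups $A$ whose socle $S$ has order divisible by $pq$ and which satisfy \eqref{hyp}.

The result is known if $S$ is alternating \cite[Corollary B]{Bar25}. It is known if $S$ is sporadic, the Tits group, or of Lie type with exceptional Schur multiplier \cite[Proposition 3.4]{NRS22}. It is also known for the other groups of Lie type in characteristic $p$ or $q$ \cite[Lemma 3.5]{NRS22}.

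So let $S$ be of Lie type in characteristic outside $\pi$. Then $P$ and $Q$ are Sylow subgroups of $A$. By the hypothesis and Propositions \ref{Acl} and \ref{Aex}, both are abelian. All characters in $I(A)$ therefore have $\pi'$-degree, so $I(A)=\{{\bf 1}_A\}$. Corollary C completes the proof.
\end{proof}

\section{Further comments}\label{s4}

Neither of the two fields in Theorem A can be prescribed in advance. The cyclic group of odd order $p$ requires $\Q(\xi_p)$. For $M_{23}$ with $p=5$ and $q=11$, the only admissible characters are the two of degree $896$, whose field is $\Q(\sqrt{-11})$.

Theorem B gives a second proof of the first assertion of Theorem A. If $I(G)$ has no nontrivial character of $\pi'$-degree, then $G$ has commuting Sylow $p$- and $q$-subgroups. All characters of $B_p(G)$ then have $q'$-degree \cite[Theorem 4.1]{MN20}, and some nontrivial one has $p'$-degree \cite[Lemma 2.1]{NRS22}.

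Table 1 was compiled by hand and has not been rechecked by computer. By the previous paragraph, it is needed only for the assertion on fields of values, and only when $p,q$ are odd and $G$ has a sporadic composition factor of order divisible by $pq$.

We have not classified the groups with a composition factor in (E) for which that assertion actually fails. Nor do we address the block version, suggested in \cite{GMV26}, of the theorem of Giannelli and Hung \cite{GH26} on larger sets of primes in groups with a Hall $\pi$-subgroup.

\begin{thebibliography}{GHSV21}
\small
\bibitem[Alp76]{Alp76} J. L. Alperin, Isomorphic blocks, J. Algebra 43 (1976).
\bibitem[Atl]{Atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford, 1985.
\bibitem[Bar25]{Bar25} A. Bartelt, Character degrees in principal blocks for distinct primes, arXiv:2506.06860.
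\bibitem[BFM+16]{BFM16} A. Beltr\'an, M. J. Felipe, G. Malle, A. Moret\'o, G. Navarro, L. Sanus, R. Solomon, P. H. Tiep, Nilpotent and abelian Hall subgroups in finite groups, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[BMM93]{BMM93} M. Brou\'e, G. Malle, J. Michel, Generic blocks of finite reductive groups, Ast\'erisque 212 (1993).
\bibitem[CE94]{CE94} M. Cabanes, M. Enguehard, On unipotent blocks and their ordinary characters, Invent. Math. 117 (1994).
\bibitem[CE04]{CE04} M. Cabanes, M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, Cambridge, 2004.
\bibitem[Dad77]{Dad77} E. C. Dade, Remarks on isomorphic blocks, J. Algebra 45 (1977).
\bibitem[DM91]{DM91} F. Digne, J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge, 1991.
\bibitem[Eng00]{Eng00} M. Enguehard, Sur les $l$-blocs unipotents des groupes r\'eductifs finis quand $l$ est mauvais, J. Algebra 230 (2000).
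\bibitem[FS82]{FS82} P. Fong, B. Srinivasan, The blocks of finite general linear and unitary groups, Invent. Math. 69 (1982).
\bibitem[FS89]{FS89} P. Fong, B. Srinivasan, The blocks of finite classical groups, J. reine angew. Math. 396 (1989).
\bibitem[GM20]{GM20} M. Geck, G. Malle, \emph{The Character Theory of Finite Groups of Lie Type}, Cambridge, 2020.
\bibitem[GH26]{GH26} E. Giannelli, N. N. Hung, Hall $\pi$-subgroups and characters of $\pi'$-degree, arXiv:2601.01544.
\bibitem[GHSV21]{GHSV21} E. Giannelli, N. N. Hung, A. A. Schaeffer Fry, C. Vallejo, Characters of $\pi'$-degree and small cyclotomic fields, Ann. Mat. Pura Appl. 200 (2021).
\bibitem[GMV26]{GMV26} E. Giannelli, J. M. Mart\'inez, C. Vallejo, Cyclotomic character fields and sets of primes, arXiv:2607.16732.
\bibitem[GSV19]{GSV19} E. Giannelli, A. A. Schaeffer Fry, C. Vallejo, Characters of $\pi'$-degree, Proc. Amer. Math. Soc. 147 (2019).
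\bibitem[Gro82]{Gro82} F. Gross, Automorphisms which centralize a Sylow $p$-subgroup, J. Algebra 77 (1982).
\bibitem[His90]{His90} G. Hiss, Regular and semisimple blocks of finite reductive groups, J. London Math. Soc. 41 (1990).
\bibitem[His10]{His10} G. Hiss, Principal blocks and the Steinberg character, Algebra Colloq. 17 (2010).
\bibitem[HL89]{HL89} G. Hiss, K. Lux, \emph{Brauer Trees of Sporadic Groups}, Oxford, 1989.
\bibitem[KM13]{KM13} R. Kessar, G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, Ann. of Math. 178 (2013).
\bibitem[LWXZ20]{LWXZ20} Y. Liu, W. Willems, H. Xiong, J. Zhang, Trivial intersection of blocks and nilpotent subgroups, J. Algebra 559 (2020).
\bibitem[LM16]{LM16} F. L\"ubeck, G. Malle, A Murnaghan--Nakayama rule for values of unipotent characters in classical groups, Represent. Theory 20 (2016).
\bibitem[Lus02]{Lus02} G. Lusztig, Rationality properties of unipotent representations, J. Algebra 258 (2002).
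\bibitem[Mal91]{Mal91} G. Malle, The maximal subgroups of ${}^2F_4(q^2)$, J. Algebra 139 (1991).
\bibitem[MN20]{MN20} G. Malle, G. Navarro, Brauer's height zero conjecture for two primes, Math. Z. 295 (2020).
\bibitem[MNO00]{MNO00} G. Malle, G. Navarro, J. B. Olsson, Zeros of characters of finite groups, J. Group Theory 3 (2000).
\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge, 1998.
\bibitem[NRS22]{NRS22} G. Navarro, N. Rizo, A. A. Schaeffer Fry, Principal blocks for different primes, I, J. Algebra 610 (2022); arXiv:2204.03129.
\bibitem[NT06]{NT06} G. Navarro, P. H. Tiep, Characters of $p'$-degree with cyclotomic field of values, Proc. Amer. Math. Soc. 134 (2006).
\bibitem[NT08]{NT08} G. Navarro, P. H. Tiep, Rational irreducible characters and rational conjugacy classes in finite groups, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[Wil98]{Wil98} R. A. Wilson, The McKay conjecture is true for the sporadic simple groups, J. Algebra 207 (1998).
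\end{thebibliography}

\end{document}
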